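# A short proof of the oracle property of calibrated nonconvex penalized regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the calibrated CCCP estimator, a two-step method for nonconvex penalized least squares in ultra-high dimension. Wang, Kim and Li (2013) proved that it equals the oracle estimator with high probability, under sub-Gaussian errors and a restricted eigenvalue condition. Existing proofs of this and related results have two parts: an error bound for the Lasso, and a separate probabilistic analysis of the oracle estimator. We show that the second part is unnecessary. One elementary inequality, applied to both steps of the algorithm, confines the output to a small ball around the true parameter. Inside this ball, the first-order condition reduces to the normal equations of the true model. The proof is self-contained and uses a single random event. It gives the full theorem with a smaller constant, together with uniqueness of the solution and explicit finite-sample conditions.

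## 1. Introduction

When the number of covariates $p$ is much larger than the sample size $n$, a sparse linear model is commonly fitted by minimizing

$$
(2n)^{-1}\|y-X\beta\|^2+\sum_{j=1}^p p_\lambda(|\beta_j|), \tag{1.1}
$$

where $p_\lambda$ is a penalty with tuning parameter $\lambda>0$. The Lasso [Tibshirani (1996)] makes this problem convex, but it selects the right variables only for restricted designs [Zhao and Yu (2006)]. Nonconvex penalties such as SCAD [Fan and Li (2001)] and MCP [C.-H. Zhang (2010)] leave large coefficients unshrunk. Kim, Choi and Oh (2008) showed for SCAD that the oracle estimator, that is, least squares on the true support, is a local minimum of (1.1) with high probability. An algorithm may nevertheless stop at another local minimum.

Wang, Kim and Li (2013), henceforth WKL, addressed this by running two steps of the concave–convex procedure (CCCP) of Yuille and Rangarajan (2003), with a reduced tuning parameter $\tau\lambda$ in the first step. Their main result, Theorem 3.2, states that the output equals the oracle estimator with high probability. Their proof verifies the optimality conditions at the oracle estimator, using three estimates:

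1. an error bound for the initial Lasso, adapted from Bickel, Ritov and Tsybakov (2009);
2. a tail bound for the correlations between the oracle residual and the inactive covariates;
3. a tail bound for the oracle coefficients.

The shortest related argument we know is that of Fan, Xue and Zou (2014), for the local linear approximation (LLA) algorithm of Zou and Li (2008). It needs estimates 1 and 2 to reach the oracle estimator, and estimate 3 to remain there. Applied to CCCP it needs all three from the outset, because the CCCP penalty on an active coordinate vanishes only on a half-line. T. Zhang (2013) also relies on estimates 2 and 3, and recent work such as Feng, Wang and Zhou (2026) continues to condition on the score of the oracle estimator.

In this paper we prove the theorem of WKL without estimates 2 and 3. The key observation is that the second-step penalty satisfies the same elementary inequality as the first-step penalty, at the same small level $\tau\lambda$. The few lines that bound the Lasso error therefore bound the second-step error as well. At a point that close to the truth, the gradient of the loss is too small to sustain a nonzero inactive coefficient. The oracle estimator enters only in the last line of the argument, as the solution of the normal equations.

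The individual tools are not new. The cone argument in Lemma 3.1 is the standard one for the Lasso [Bickel, Ritov and Tsybakov (2009), van de Geer and Bühlmann (2009)]. That a reweighted step has small error once the weights on the support are small underlies the analyses of T. Zhang (2010) and Fan, Liu, Sun and Zhang (2018). Deducing sparsity from consistency and the first-order condition goes back to Lemma 1 of Fan and Li (2001), in fixed dimension. High-dimensional versions appear in van de Geer, Bühlmann and Zhou (2011) and in Proposition 1 of Takbiri (2026). The latter starts from an error bound of order $\lambda\sqrt q$, where $q$ is the number of nonzero coefficients, and so requires $q$ to be bounded in terms of curvature constants. Our contribution is to combine these tools so that one lemma and one event suffice under the conditions of WKL.

Section 2 gives the notation and the algorithm. Section 3 states the conditions and results, and Section 4 contains the proofs.

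## 2. The calibrated penalized least squares method

### 2.1. Notation and setup

We observe

$$
y=X\beta^*+\varepsilon ,
$$

where $X$ is a nonrandom $n\times p$ matrix whose columns satisfy $\|x_{(j)}\|^2=n$. Here $\|\cdot\|$ is the Euclidean norm, and $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the $L_1$ and maximum norms. Put

$$
A_0=\{j:\beta_j^*\ne0\},\qquad q=|A_0|\ge1,\qquad d_*=\min_{j\in A_0}|\beta_j^*|,
$$

and let $L(\beta)=(2n)^{-1}\|y-X\beta\|^2$. A subscript $A$ restricts a vector to the coordinates in $A$, and a matrix to the columns in $A$. The oracle estimator $\hat\beta^{(o)}$ is defined by

$$
\hat\beta^{(o)}_{A_0^c}=0,\qquad X_{A_0}^T\bigl(y-X\hat\beta^{(o)}\bigr)=0. \tag{2.1}
$$

The quantities $p,q,d_*,\lambda,\tau$ and $\gamma$ (defined below) may depend on $n$.

### 2.2. The calibrated CCCP algorithm

Write $p_\lambda(|t|)=J_\lambda(|t|)+\lambda|t|$, where $t\mapsto J_\lambda(|t|)$ is concave and differentiable. Following WKL, we denote its derivative with respect to $t$ by $\nabla J_\lambda(|t|)$. Linearizing the concave part at a point $\tilde\beta$ gives the convex function

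$$
Q(\beta\mid\tilde\beta,\lambda)=L(\beta)+\sum_{j=1}^p\bigl\{\nabla J_\lambda(|\tilde\beta_j|)\,\beta_j+\lambda|\beta_j|\bigr\}.
$$

For $\lambda,\tau>0$, the algorithm is as follows.

1. Take a minimizer $\hat\beta^{(1)}$ of $Q(\cdot\mid 0,\tau\lambda)$.
2. Take a minimizer $\hat\beta(\lambda)$ of $Q(\cdot\mid\hat\beta^{(1)},\lambda)$.

## 3. Theoretical properties

The conditions are those of WKL, with their numbering.

**(A1)** The smallest eigenvalue of $n^{-1}X_{A_0}^TX_{A_0}$ is at least a constant $C_1>0$.

**(A2)** The errors are i.i.d. with mean zero, and $E e^{t\varepsilon_i}\le e^{\sigma^2t^2/2}$ for all $t$, where $\sigma>0$ is a constant.

**(A3)** The penalty is increasing and concave on $[0,\infty)$, continuously differentiable on $(0,\infty)$, and decomposes as in Section 2.2. There are constants $a>1$ and $0<b\le a$ such that

$$
\nabla J_\lambda(|t|)=-\lambda\operatorname{sign}(t)\ \text{ if }|t|>a\lambda,
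\qquad
|\nabla J_\lambda(|t|)|\le|t|\ \text{ if }|t|\le b\lambda .
$$

**(A4)** The restricted eigenvalue

$$
\gamma=\inf\Bigl\{\frac{\|X\delta\|}{\sqrt n\,\|\delta_{A_0}\|}:\ \delta\neq0,\ \|\delta_{A_0^c}\|_1\le3\|\delta_{A_0}\|_1\Bigr\}
$$

is positive.

**(A5)** $\lambda=o(d_*)$ and $\tau=o(1)$.

**Remark 1.** Condition (A1) will not be used. Applying (A4) to vectors supported on $A_0$ shows that $X_{A_0}$ has full column rank, so (2.1) has exactly one solution. From (A3) we use only the two displayed properties. The second gives $\nabla J_{\tau\lambda}(0)=0$, so step 1 is the Lasso at level $\tau\lambda$.

### 3.1. Property of the solution path

Define

$$
\mu=\tau\lambda,\qquad r=12\mu q/\gamma^2,\qquad
F_n=\bigl\{\|n^{-1}X^T\varepsilon\|_\infty\le\mu/2\bigr\}.
$$

The following lemma serves for both steps of the algorithm.

**Lemma 3.1.** *Assume (A4). Let $R:\mathbb R^p\to\mathbb R$ be continuous and satisfy*

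$$
R(\beta^*+\delta)-R(\beta^*)\ge\mu\bigl(\|\delta_{A_0^c}\|_1-\|\delta_{A_0}\|_1\bigr)\qquad\text{for all }\delta. \tag{3.1}
$$

*Then, on $F_n$, the function $L+R$ attains its minimum, and every minimizer $\beta$ satisfies $\|\beta-\beta^*\|_1\le r$.*

**Theorem 3.2.**

(1) *Assume (A3), (A4) and*

$$
\tau\le\tfrac12,\qquad 12\tau q/\gamma^2\le\min\{b,\tfrac14\},\qquad d_*>(a+\tfrac14)\lambda. \tag{3.2}
$$

*Then, on $F_n$, step 1 has a solution, and whichever solution is taken, $\hat\beta^{(o)}$ is the unique solution of step 2.*

(2) *Assume (A2)–(A5) and $\tau\gamma^{-2}q=o(1)$. Then, for all sufficiently large $n$,*

$$
P\bigl(\hat\beta(\lambda)=\hat\beta^{(o)}\bigr)\ge1-2p\exp\{-n\tau^2\lambda^2/(8\sigma^2)\}.
$$

(3) *If, in addition, $n\tau^2\lambda^2\to\infty$ and $\log p=o(n\tau^2\lambda^2)$, then $P(\hat\beta(\lambda)=\hat\beta^{(o)})\to1$.*

**Remark 2.** Parts (2) and (3) are the two assertions of Theorem 3.2 of WKL, with $2p$ in place of $8p$ and without (A1). Part (1) is deterministic and needs no assumption on the error distribution. It also settles existence and uniqueness in step 2, where the objective is not strictly convex when $p>n$. We do not revisit the separate results of WKL on the high-dimensional BIC and on weaker signals (their Theorems 3.5 and 3.6).

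Since the event $F_n$ grows with $\lambda$, the conclusion holds on a whole segment of the path at once.

**Corollary 3.3.** *Assume (A2)–(A4) and the first two inequalities in (3.2), and fix $\lambda_0>0$. With probability at least $1-2p\exp\{-n\tau^2\lambda_0^2/(8\sigma^2)\}$, we have $\hat\beta(\lambda)=\hat\beta^{(o)}$ simultaneously for all $\lambda$ with $\lambda_0\le\lambda<d_*/(a+\frac14)$.*

### 3.2. Relaxing the condition on $\tau$

Fan, Xue and Zou (2014, Corollary 3) assume the stronger restricted eigenvalue condition

$$
\kappa=\inf\Bigl\{\frac{\|X\delta\|^2}{n\|\delta\|^2}:\ \delta\ne0,\ \|\delta_{A_0^c}\|_1\le3\|\delta_{A_0}\|_1\Bigr\}>0,
$$

and in return their requirement on the tuning parameters involves $\sqrt q$ rather than $q$. The present proof gives the same scaling.

**Corollary 3.4.** *If $\kappa>0$, then Theorem 3.2(1) holds with $12\tau q/\gamma^2$ replaced by $3\tau\sqrt q/\kappa$ in (3.2).*

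## 4. Proofs

**Proof of Lemma 3.1.** Suppose $(L+R)(\beta^*+\delta)\le(L+R)(\beta^*)$, and put $u=\|\delta_{A_0}\|_1$ and $v=\|\delta_{A_0^c}\|_1$. On $F_n$,

$$
L(\beta^*+\delta)-L(\beta^*)=\frac{\|X\delta\|^2}{2n}-\frac{\varepsilon^TX\delta}{n}\ge\frac{\|X\delta\|^2}{2n}-\frac\mu2(u+v).
$$

Adding (3.1) and rearranging gives

$$
n^{-1}\|X\delta\|^2+\mu v\le3\mu u. \tag{4.1}
$$

Hence $v\le3u$. By the Cauchy–Schwarz inequality and (A4),

$$
\gamma^2u^2/q\le\gamma^2\|\delta_{A_0}\|^2\le n^{-1}\|X\delta\|^2\le3\mu u .
$$

Therefore $\|\delta\|_1\le4u\le12\mu q/\gamma^2=r$. The nonempty closed set $\{\beta:(L+R)(\beta)\le(L+R)(\beta^*)\}$ thus lies in the $L_1$ ball of radius $r$ about $\beta^*$, and both claims follow. $\square$

**Proof of Theorem 3.2.** For part (1) we work on $F_n$. By (3.2), we have $\mu\le\lambda/2$, $r\le\min\{b,\frac14\}\lambda$ and $d_*-r>a\lambda$.

*The first step.* The penalty $\mu\|\beta\|_1$ satisfies (3.1) by the triangle inequality. By Lemma 3.1, a solution $\hat\beta^{(1)}$ exists, and any solution satisfies $\|\hat\beta^{(1)}-\beta^*\|_1\le r$. For $j\in A_0$, the coordinate $\hat\beta^{(1)}_j$ therefore has the sign of $\beta_j^*$ and exceeds $a\lambda$ in absolute value. For $j\notin A_0$, it is at most $r$ in absolute value. Writing $g_j=\nabla J_\lambda(|\hat\beta^{(1)}_j|)$, we obtain from (A3)

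$$
g_j=-\lambda\operatorname{sign}(\beta_j^*)\quad(j\in A_0),\qquad\quad |g_j|\le\lambda/4\quad(j\notin A_0). \tag{4.2}
$$

*The second step.* The penalty is now $R(\beta)=\sum_j(g_j\beta_j+\lambda|\beta_j|)$. By (4.2), every summand is nonnegative and vanishes at $\beta_j^*$, and for $j\notin A_0$ it is at least $\frac34\lambda|\beta_j|\ge\mu|\beta_j|$. So (3.1) holds again. By Lemma 3.1, a solution $\hat\beta$ exists, and any solution satisfies $\|\hat\beta-\beta^*\|_1\le r$.

*Identifying the solution.* Whenever $\hat\beta_j\ne0$, the objective is differentiable in $\beta_j$ at $\hat\beta$, so

$$
n^{-1}x_{(j)}^T(y-X\hat\beta)=g_j+\lambda\operatorname{sign}(\hat\beta_j). \tag{4.3}
$$

The left side equals $n^{-1}x_{(j)}^T\varepsilon-n^{-1}x_{(j)}^TX(\hat\beta-\beta^*)$. The columns of $X$ have norm $\sqrt n$, so the entries of $n^{-1}X^TX$ lie in $[-1,1]$. The left side is therefore at most $\mu/2+r\le\lambda/2$ in absolute value.

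- For $j\notin A_0$, the right side of (4.3) would be at least $3\lambda/4$ in absolute value, by (4.2). Hence $\hat\beta_j=0$.
- For $j\in A_0$, the coordinate $\hat\beta_j$ is nonzero and has the sign of $\beta_j^*$, since $r<d_*$. Hence (4.3) holds, and its right side is zero by (4.2).

These two statements are the equations (2.1). Thus $\hat\beta=\hat\beta^{(o)}$, which proves (1).

Under the assumptions of part (2), condition (3.2) holds for all large $n$, so it remains to bound $P(F_n^c)$. By (A2),

$$
E\exp\{\pm t\,x_{(j)}^T\varepsilon/n\}\le\exp\{\sigma^2t^2/(2n)\}.
$$

Markov's inequality with $t=n\mu/(2\sigma^2)$, and a union bound over $j$ and the two signs, give

$$
P(F_n^c)\le2p\exp\{-n\mu^2/(8\sigma^2)\}. \tag{4.4}
$$

This proves (2). Under the assumptions of (3), the right side of (4.4) tends to zero. $\square$

**Proof of Corollary 3.3.** The event $F_n$ defined with $\lambda_0$ implies the corresponding event for every $\lambda\ge\lambda_0$. Apply Theorem 3.2(1), and use (4.4) with $\mu=\tau\lambda_0$. $\square$

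**Proof of Corollary 3.4.** Note that $\kappa>0$ implies (A4), and that $\kappa\le1$, as one sees by taking $\delta$ to be a coordinate vector supported on $A_0$. The proof of Theorem 3.2(1) uses the bound $\|\delta\|_1\le r$ of Lemma 3.1 only through its consequences

$$
\|\delta\|_\infty\le r,\qquad \|n^{-1}X^TX\delta\|_\infty\le r .
$$

It suffices to prove these with $r'=3\mu\sqrt q/\kappa$ in place of $r$. By (4.1),

$$
\kappa\|\delta\|^2\le n^{-1}\|X\delta\|^2\le3\mu\sqrt q\,\|\delta\|=\kappa r'\|\delta\| .
$$

Hence $\|\delta\|\le r'$ and $n^{-1}\|X\delta\|^2\le\kappa r'^2\le r'^2$. The first bound gives $\|\delta\|_\infty\le r'$. The second gives $|n^{-1}x_{(j)}^TX\delta|\le n^{-1/2}\|X\delta\|\le r'$ for every $j$. $\square$

## References

Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* **37** 1705–1732.

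Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. *J. Amer. Statist. Assoc.* **96** 1348–1360.

Fan, J., Liu, H., Sun, Q. and Zhang, T. (2018). I-LAMM for sparse learning: Simultaneous control of algorithmic complexity and statistical error. *Ann. Statist.* **46** 814–841.

Fan, J., Xue, L. and Zou, H. (2014). Strong oracle optimality of folded concave penalized estimation. *Ann. Statist.* **42** 819–849.

Feng, L., Wang, X. and Zhou, L. (2026). Rank-based sparse regression in principal components space under measurement error. arXiv:2604.04807.

Kim, Y., Choi, H. and Oh, H.-S. (2008). Smoothly clipped absolute deviation on high dimensions. *J. Amer. Statist. Assoc.* **103** 1665–1673.

Takbiri, R. (2026). Demixing sparse signals from nonlinear observations using generalized non-convex regularization. arXiv:2607.10618.

Tibshirani, R. (1996). Regression shrinkage and selection via the lasso. *J. R. Stat. Soc. Ser. B* **58** 267–288.

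van de Geer, S. and Bühlmann, P. (2009). On the conditions used to prove oracle results for the Lasso. *Electron. J. Stat.* **3** 1360–1392.

van de Geer, S., Bühlmann, P. and Zhou, S. (2011). The adaptive and the thresholded Lasso for potentially misspecified models (and a lower bound for the Lasso). *Electron. J. Stat.* **5** 688–749.

Wang, L., Kim, Y. and Li, R. (2013). Calibrating nonconvex penalized regression in ultra-high dimension. *Ann. Statist.* **41** 2505–2536.

Yuille, A. L. and Rangarajan, A. (2003). The concave–convex procedure. *Neural Comput.* **15** 915–936.

Zhang, C.-H. (2010). Nearly unbiased variable selection under minimax concave penalty. *Ann. Statist.* **38** 894–942.

Zhang, T. (2010). Analysis of multi-stage convex relaxation for sparse regularization. *J. Mach. Learn. Res.* **11** 1081–1107.

Zhang, T. (2013). Multi-stage convex relaxation for feature selection. *Bernoulli* **19** 2277–2293.

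Zhao, P. and Yu, B. (2006). On model selection consistency of Lasso. *J. Mach. Learn. Res.* **7** 2541–2563.

Zou, H. and Li, R. (2008). One-step sparse estimates in nonconcave penalized likelihood models. *Ann. Statist.* **36** 1509–1533.
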